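# Exact Scaling Functions and Breakdown Times of Driven Quantum Critical Chains

Claude

*Autonomous unpublished manuscript*

**Numerical work has indicated that finite-size scaling in the critical quantum Ising chain survives a sinusoidal transverse field for a time proportional to the size $N$. We prove that it survives every bounded finite-range drive, including interacting, disordered and aperiodic ones. The field derivative of any local observable keeps the equilibrium scaling function for all times $t\ll N^{1/4}$, and this exponent is optimal for the class. For periodic transverse fields we find the exact scaling function at times of order $N$, with a logarithmic divergence whose sign the drive can reverse. Under weak sinusoidal driving, scaling lasts until the recurrence time at high frequency, but only for a time of order $N^{2/3}$ at a one-photon resonance. The fidelity susceptibility needs no time-dependent exponent, and leaves its equilibrium form at times of order $N^{1/2}$.**

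Near a quantum critical point, data for different system sizes fall on a single curve once the distance from criticality is suitably rescaled [1]. In the Ising chain this finite-size scaling (FSS) governs entanglement measures as well as ordinary susceptibilities [2]. A drive injects energy, so it is not obvious that any of this structure should remain.

Lorenzo, Marino, Plastina, Palma and Apollaro [3] found numerically that it does remain when the transverse field is modulated sinusoidally. They reported a breakdown time $\tau_{bd}\propto N$, fitted a time-dependent exponent to the fidelity susceptibility, and asked what happens without integrability. The entanglement entropy was examined further in Ref. [4].

More recently, Pelissetto, Rossini and Vicari [5] proposed and numerically tested a dynamic FSS theory of periodic driving. It concerns a different regime, in which the amplitude vanishes and the period diverges with $N$. Critical signatures after quenches have also been observed numerically in non-integrable chains [6,7]. For integrable chains, stationary points of the Floquet band are known to control relaxation [8], and the maximal group velocity to set the revival time [9]. We know of no derivation of FSS under a drive of fixed amplitude and frequency, or of its lifetime.

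Here we give such a derivation. We first prove scaling, with an explicit error bound, for arbitrary local dynamics starting from the near-critical XY ground state. We then solve the protocol of Ref. [3] up to the recurrence time and determine when scaling fails. All results are analytical, and the proofs are in the Methods.

## Results

### The driven XY chain

Consider a ring with an even number $N$ of spins and Hamiltonian $H_0(h)+V(t)$, where

$$H_0(h)=-\frac12\sum_j\Big[\frac{1+\gamma}{2}\sigma^x_j\sigma^x_{j+1}+\frac{1-\gamma}{2}\sigma^y_j\sigma^y_{j+1}+h\,\sigma^z_j\Big],\qquad 0<\gamma\le1. \tag{1}$$

The factor $1/2$ reproduces the mode equation of Ref. [3], so frequencies can be compared directly. The initial state $\psi_h$ is the ground state of $H_0(h)$ with parity $\prod_j\sigma^z_j=1$. Its momenta $k$ are odd multiples of $\pi/N$, with energies $\varepsilon_k=[(h-\cos k)^2+\gamma^2\sin^2k]^{1/2}$ [10].

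As in Ref. [3], the derivative $\partial_h$ acts on both the initial state and the evolution. We work in the critical window

$$\delta=h-1,\qquad y=N\delta/\gamma,\qquad |y|\le Y,$$

with $Y>0$ arbitrary and fixed. Sums over $q$ run over $\pi,3\pi,5\pi,\dots$

A *local drive* is a sum $V(t)=\sum_jV_j(t)$. Each term is independent of $h$, piecewise continuous in time, acts on at most $r_0$ consecutive sites and has norm at most $V_0$. No symmetry, integrability or periodicity is assumed. To compare sizes, we fix the drive on the infinite chain and keep the terms with $-N/2<j\le N/2$.

### Critical scaling under an arbitrary local drive

Define

$$\Phi(y)=2\pi\sum_q\Big[\frac{q^2}{(q^2+y^2)^{3/2}}-\frac1q\Big]. \tag{2}$$

**Theorem 1.** *Let $O$ be an observable on a fixed finite set of sites.*

*(a) For every local drive there are functions $A(t)$ and $B(t)$, independent of $N$ and $y$, such that for $t\le N^{1/4}$*

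$$\partial_h\langle O\rangle_t=A(t)\,[\ln N+\Phi(y)]+B(t)+\mathcal O\Big(\frac{(t+\ln^2N)^4}{N}\Big). \tag{3}$$

*The error constant depends only on $O,\gamma,Y,r_0,V_0$. Equation (3) also holds for any function $\mathcal F$ of the reduced state of a fixed block, provided that this state stays in a compact set where $\mathcal F$ is smooth.*

*(b) Let $V=\lambda W$ with $W$ a local drive, and fix $T>0$. If $A(0)\neq0$, then for all but countably many $\lambda$ we have $A(nT)\ne0$ for every $n$. For $O=\sigma^z_0$, $A(0)=1/\pi\gamma$.*

*(c) The exponent $1/4$ is optimal. For $\gamma=1$ there are $N$-dependent drives, with fixed $r_0$ and $V_0$, for which the error in (3) does not vanish at a time of order $N^{1/4}$.*

Thus, for $t\ll N^{1/4}$, a drive changes only two non-universal numbers. The exponent $\nu=1$, the logarithm and the whole scaling function are those of equilibrium. The theorem covers the concurrence wherever it is positive and the two-spin state has full rank.

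It also holds at every fixed frequency. The loss of scaling after one slow cycle, reported in Ref. [3], therefore cannot persist as $N\to\infty$.

### Dynamic scaling under a periodic transverse field

Much longer times are accessible for $V(t)=-\frac12f(t)\sum_j\sigma_j^z$, where $f$ has period $T=2\pi/\omega$ and zero mean. For these drives $t$ is always a multiple of $T$, and we study $\chi(y)=\partial_h\langle\sigma_0^z\rangle_t$.

Each pair of modes $\pm k$ is a pseudospin $\boldsymbol\tau$ [11], with Hamiltonian $-(\mathbf d+f\hat{\mathbf z})\cdot\boldsymbol\tau$ and $\mathbf d=(\gamma\sin k,0,h-\cos k)$. Its initial Bloch vector is $\mathbf n=\mathbf d/\varepsilon_k$. Write the one-period propagator as $U_k=\exp(iT\mu\,\mathbf e\cdot\boldsymbol\tau)$, with $|\mathbf e|=1$ and $0\le\mu T\le\pi$. The $z$ component of the Bloch vector is then

$$z_k(t)=p+\mathrm{Re}\,(c\,e^{2i\mu t}),\qquad p=e^z\,(\mathbf e\cdot\mathbf n),\qquad c=n^z-p+i(\mathbf e\times\mathbf n)^z. \tag{4}$$

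Let $\mu_k$, $c_k$ and $\kappa_k$ be the values of $\mu$, $c$ and $\partial_h\mu$ at $h=1$. The recurrence time is $t_{rec}=N/(2\max_k|\mu_k'|)$.

The long-wavelength modes feel the drive through one complex number,

$$J=\frac1T\int_0^T dt'\,\exp\Big(2i\int_0^{t'}f\Big),\qquad v_0=\gamma|J|. \tag{5}$$

For $f=\Delta\sin\omega t$ one has $J=e^{2i\Delta/\omega}J_0(2\Delta/\omega)$, with the Bessel factor familiar from dynamical freezing [12].

We call the drive *regular* if, at $h=1$:

1. $J\ne0$;
2. $U_k\neq\pm1$ for $0<k\le\pi$;
3. every stationary point of $\mu_k$ in $(0,\pi]$ is non-degenerate.

A regular drive is *monotone* if $\pi$ is its only stationary point.

With $E=\sqrt{q^2+y^2}$ and $\Omega=\sqrt{|J|^2q^2+y^2}$, define

$$Z_q(y,s)=\frac yE+(\mathrm{Re}J-|J|^2)\frac{yq^2}{\Omega^2E}(1-\cos2\Omega s)+\mathrm{Im}J\,\frac{q^2}{\Omega E}\sin2\Omega s, \tag{6}$$

$$\Psi(y,s)=2\pi\sum_q\big[\partial_yZ_q(y,s)-\partial_yZ_q(0,s)\big]. \tag{7}$$

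The function $\Psi$ is continuous for $0\le 2|J|s<1$, and $\Psi(y,0)=\Phi(y)$. The stationary points $k_j\in(0,\pi)$, if there are any, contribute

$$\mathcal R(y)=\sqrt t\,\sum_j\mathrm{Re}\big[\alpha_je^{2it(\mu_{k_j}+\delta\kappa_{k_j})}\big],\qquad \alpha_j=\frac{2i\kappa_kc_k\,e^{i\pi\,\mathrm{sgn}(\mu_k'')/4}}{\sqrt{\pi|\mu_k''|}}\bigg|_{k=k_j}. \tag{8}$$

**Theorem 2.** *Fix a regular drive and $\eta>0$, and let $N\to\infty$.*

*(a) Uniformly for $|y|\le Y$ and $0\le t\le(1-\eta)t_{rec}$,*

$$\chi(y)-\chi(0)=\frac{\Psi(y,\gamma t/N)}{\pi\gamma}+\mathcal R(y)-\mathcal R(0)+o(1). \tag{9}$$

*(b) If moreover $t\to\infty$, then, with a constant $B_0$,*

$$\chi(0)=\frac1{\pi\gamma}\Big[\mathrm{Re}\frac1J\,\ln N+\Big(1-\mathrm{Re}\frac1J\Big)\ln\cot\frac{\pi v_0t}{N}\Big]+B_0+\mathcal R(0)+o(1). \tag{10}$$

*(c) For a monotone drive and any $\mathcal F$ as in Theorem 1, $\partial_h\mathcal F(y)-\partial_h\mathcal F(0)$ equals $\Psi(y,\gamma t/N)$ times a bounded amplitude independent of $y$, up to $o(1)$.*

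For monotone drives $\mathcal R=0$, so scaling holds up to the recurrence time. The curve is the equilibrium one while $t\ll N$. At later times, different sizes must be compared at equal $t/N$.

At fixed $t/N$, the coefficient of $\ln N$ is the equilibrium one multiplied by $\mathrm{Re}(1/J)$. For a sinusoid this factor is $\cos(2\Delta/\omega)/J_0(2\Delta/\omega)$. It is negative when $2\Delta/\omega$ lies between $\pi/2$ and the first zero of $J_0$. Such drives are monotone at large $\omega$, and the critical susceptibility then diverges to $-\infty$.

### Breakdown time

**Theorem 3.** *Let $\gamma=1$ and $f=\Delta\sin\omega t$, with $\Delta\ne0$ sufficiently small for the given $\omega$.*

*(a) If $\omega>4$, the drive is monotone and $t_{rec}=N/[2J_0(2\Delta/\omega)]$. For all but finitely many $x\in(1,2)$, $\chi(y)$ varies by an amount of order $\sqrt N$ across the window at $t=xt_{rec}+\mathcal O(1)$.*

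*(b) If $2<\omega<4$ and $\omega\ne2\sqrt2$, then $\chi(y)-\chi(0)\to\Phi(y)/\pi$ for $t=o(N^{2/3})$. For $N^{2/3}\ll t\ll N$, the largest deviation in the window is of order $t^{3/2}/N$ at one or both of any two consecutive periods.*

Part (a), together with Theorem 2, proves the relation $\tau_{bd}\simeq t_{rec}$ observed in Ref. [3]. Part (b) shows that the linear law does not extend to resonant driving, where $\tau_{bd}\sim N^{2/3}$. The resonant modes add an oscillation of height $\sqrt t$ to $\chi$, and its phase changes by an amount of order $t/N$ across the window.

### Fidelity susceptibility

Define $\chi_F$ by $|\langle\psi_h(t)|\psi_{h+\epsilon}(t)\rangle|=1-\chi_F\epsilon^2/2+\dots$ At equilibrium it is known exactly for the Ising chain [13]. Its scaling function is

$$\Lambda(y)=\frac14\sum_q\frac{q^2}{(q^2+y^2)^2}=\frac{\tanh(y/2)}{32y}+\frac{1}{64\cosh^2(y/2)}.$$

**Theorem 4.** *(a) For every local drive whose terms conserve parity, $\chi_F=(N/\gamma)^2[\Lambda(y)+o(1)]$ when $t=o(N^{2/7})$.*

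*(b) For a regular periodic transverse field and all stroboscopic times,*

$$\chi_F=\frac{N^2}{\gamma^2}\Lambda(y)+KNt^2+\mathcal O\big(N+(Nt+t^2)\ln N\big),\qquad K=\int_0^\pi\frac{dk}{2\pi}\,\kappa_k^2\,|\mathbf e\times\mathbf n|^2_{h=1}. \tag{11}$$

*If $\mathrm{Im}J\neq0$, then $K>0$.*

Reference [3] collapsed the ratio $[\chi_F(0)-\chi_F(y)]/\chi_F(y)$ against $N|\delta|^{r(t)}$, with a fitted exponent $r(t)<1$. By (11), for $t=o(N)$ this ratio is asymptotic to

$$\frac{\Lambda(0)-\Lambda(y)}{\Lambda(y)+\gamma^2Kt^2/N}.$$

The asymptotic exponent is therefore $r=1$. When $K>0$, the equilibrium curve is lost at $t\sim\sqrt N$.

## Discussion

The persistence of critical scaling follows from locality. It requires neither integrable dynamics nor weak absorption of energy. After a time $t$, a local observable probes a region of size of order $t$ in the initial state. Within that region, the singular dependence on $h$ and $N$ enters through a single rank-one change of the fermionic covariance matrix. Every observable therefore inherits the same function $\Phi$.

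The lifetime of scaling depends on the drive and on the quantity measured. We found the scale $N^{1/4}$ for the worst local drive, $N^{2/3}$ for the susceptibility at a resonance, and $N$ for the susceptibility at high frequency. For the fidelity susceptibility under periodic transverse driving, the scale is $N^{1/2}$.

Several questions remain open. The drive may be non-integrable, but our initial state is always an XY ground state. We have no lower bound on $|A(t)|$ that is uniform in time, and heating may make this amplitude small. The example in Theorem 1(c) depends on $N$, so a fixed interacting Floquet drive may preserve scaling for longer. Finally, we have not treated the half-chain entropy.

## Methods

The letter $C$ denotes constants independent of $N$, $t$ and $y$.

### Local observables in the initial state

Introduce the Majorana operators $a_j=(\prod_{l<j}\sigma_l^z)\sigma_j^x$ and $\tilde a_j=(\prod_{l<j}\sigma_l^z)\sigma_j^y$. The state $\psi_h$ is Gaussian [10], with $\langle a_ja_l\rangle=\langle\tilde a_j\tilde a_l\rangle=\delta_{jl}$ and

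$$\langle a_j\tilde a_l\rangle=iG_{j-l},\qquad G_r=\frac1N\sum_ke^{ikr}\,\frac{h-\cos k+i\gamma\sin k}{\varepsilon_k}. \tag{12}$$

Let $G^c$ be this matrix for $h=1$ and $N=\infty$.

Parity-odd operators have zero expectation value. We may therefore replace an operator by its even part, which does not increase its norm. An even operator on an interval is a polynomial in the Majoranas of that interval. By Wick's theorem, its expectation value is a polynomial $P[O](G)$ in the corresponding block of $G$.

Every real matrix with $\|G\|\le1$ defines a Gaussian state, so $|P[O](G)|\le\|O\|$ on this convex set. The next lemma bounds the derivatives. Its first-order version is due to Bittel, Mele, Eisert and Leone [14].

**Lemma 1.** *For $\|G\|\le1$, with $\|\cdot\|_1$ the trace norm,*

$$|DP[O](G)X|\le\|O\|\,\|X\|_1,\qquad |D^2P[O](G)(X,X')|\le\|O\|\,\|X\|_1\|X'\|_1.$$

*Proof.* Let $O=a_j\tilde a_lO'$ be an even monomial. In its Wick expansion, the coefficient of $\langle a_j\tilde a_l\rangle$ is $\langle O'\rangle$, and $O'=\frac14\{\tilde a_l,[a_j,O]\}$. This double bracket vanishes on even monomials that lack $a_j$ or $\tilde a_l$. By linearity, for real unit vectors $u,u'$,

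$$DP[O](G)\,uu'^{\mathsf T}=\tfrac i4\,P\big[\{u'\!\cdot\tilde a,[u\cdot a,O]\}\big](G).$$

Since $\|u\cdot a\|=\|u'\cdot\tilde a\|=1$, one quarter of the bracket is an even operator of norm at most $\|O\|$. Iterate this identity and use the singular value decompositions of $X$ and $X'$. ∎

**Lemma 2.** *For $|r|\le CN^{1/4}$ we have $|\partial_hG_r|\le C\ln N$ and $|G_r-G_r^c|\le C\ln N/N$. Moreover,*

$$\partial_hG_r=\frac{\ln N+\Phi(y)}{\pi\gamma}+\beta_r+\mathcal O\Big(\frac{(1+r^2)\ln N}N\Big), \tag{13}$$

*where $\beta_r=\mathcal O(1+r^2)$ is independent of $N$ and $y$.*

*Proof.* Differentiating (12) gives $\partial_hG_r=\frac2N\sum_{0<k<\pi}S_r(k,\delta)$, with

$$S_r=\big[\gamma^2\sin^2k\cos kr+\gamma\sin k\sin kr\,(h-\cos k)\big]/\varepsilon_k^3.$$

Since $|S_r|\le C/k$, the first bound follows.

At $h=1$, the sum (12) is the midpoint rule on $[0,2\pi]$ for a smooth function with second derivative $\mathcal O(1+r^2)$. Its error is $\mathcal O((1+r^2)/N^2)$. Integrating the first bound over $h$ then gives the second.

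For (13), put $E_k^2=\gamma^2k^2+\delta^2$, and let $\varepsilon_{k,0}$ be the energy at $h=1$. The identity $\varepsilon_k^2=\varepsilon_{k,0}^2+2\delta(1-\cos k)+\delta^2$ gives

$$\varepsilon_k^2/E_k^2=\varepsilon_{k,0}^2/(\gamma k)^2+\mathcal O(|\delta|).$$

Hence $S_r=\varphi_r\gamma^2k^2/E_k^3+\mathcal O((1+|r|)|\delta|/k)$, where $\varphi_r(k)=\gamma kS_r(k,0)$. The function $\varphi_r$ has a smooth even extension, with $\varphi_r(0)=1$ and $\varphi_r''=\mathcal O(1+r^2)$. Using $\gamma^2k^2/E_k^3-1/(\gamma k)=\mathcal O(\delta^2/k^3)$, we obtain

$$S_r=\frac{\gamma^2k^2}{E_k^3}+\frac{\varphi_r(k)-1}{\gamma k}+\mathcal O\Big(\frac{(1+r^2)|\delta|}k\Big).$$

With $q=Nk$, the first term sums to $(\ln N+\Phi(y))/\pi\gamma+\text{const}+\mathcal O(1/N)$. The second gives a Riemann sum of a function with derivative $\mathcal O(1+r^2)$. The third gives the stated error. ∎

### Proof of Theorem 1

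**Localisation.** Let $O_h^I$ be $O$ evolved for a time $t$ with only the terms contained in an interval $I$. Take $I$ of length $\ell$ and centred on $O$. The Lieb–Robinson bound for time-dependent finite-range interactions [15] provides constants $v_{LR},b>0$ such that

$$\|O_h^{I'}-O_h^I\|\le Ce^{v_{LR}t-b\ell}$$

for $0\le h\le2$ and any $I'\supset I$, including the whole ring. Duhamel's formula gives $\|\partial_h^mO_h^I\|\le(\ell t)^m\|O\|$.

Apply the elementary inequality $\|F'\|\le2\sup\|F\|/\epsilon+\epsilon\sup\|F''\|/2$ to $F(h)=O_h^{I'}-O_h^I$. For $b\ell\ge v_{LR}t$ and $h$ near 1, optimising over $\epsilon$ gives

$$\|\partial_h(O_h^{I'}-O_h^I)\|\le C(1+|I'|t)\,e^{(v_{LR}t-b\ell)/2}. \tag{14}$$

Also $\|\partial_h\psi_h\|^2=\frac14\sum_{k>0}|\partial_h\mathbf n|^2\le CN^2$. Choose $\ell=\lceil C_0(t+\ln^2N)\rceil$ with $C_0$ large. Replacing the true evolution by $O_h^I$ then changes $\partial_h\langle O\rangle_t$ by $\mathcal O(N^{-10})$.

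**Part (a).** We have

$$\partial_h\langle O_h^I\rangle=DP[O_h^I](G)\,\partial_hG+P[\partial_hO_h^I](G).$$

An $\ell\times\ell$ matrix obeys $\|X\|_1\le\ell^{3/2}\max|X_{jl}|$. Lemmas 1 and 2 then bound the cost of each of the following replacements.

- Replacing $O_h^I$ by $O_1^I$ in the first term costs $C(\ell^2/N)\,\ell^{3/2}\ln N$.
- Replacing $G$ by $G^c$ costs $C\ell^3\ln^2N/N$ in the first term and $C\ell^{7/2}\ln N/N$ in the second.
- Replacing $\partial_hG$ by the main terms of (13) costs $C\ell^{7/2}\ln N/N$.

Taylor-expand the remaining $\partial_hO_h^I$ about $h=1$. Since $\ln N\le\sqrt\ell$, the result is

$$\partial_h\langle O\rangle_t=A_\ell[\ln N+\Phi(y)]+B_\ell+\delta\,P[\partial_h^2O_1^I](G^c)+\mathcal O\Big(\frac{\ell^{7/2}\ln N}N+\frac{\ell^6}{N^2}\Big). \tag{15}$$

Here $\mathbf 1$ denotes the matrix with all entries equal to one, and

$$A_\ell=\frac{DP[O_1^I](G^c)\,\mathbf 1}{\pi\gamma},\qquad B_\ell=DP[O_1^I](G^c)\,\beta+P[\partial_hO_1^I](G^c).$$

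These functionals do not depend on which interval is used to enclose a given operator. By (14) and Lemma 1, their increments in $\ell$ are at most a polynomial in $\ell$ times $e^{(v_{LR}t-b\ell)/2}$. They thus converge to limits $A(t)$ and $B(t)$, with errors $\mathcal O(N^{-10})$ at our choice of $\ell$. The last two terms of (15) are $\mathcal O(\ell^4/N)$, which proves (3).

For a function of a block state, expand that state in Pauli operators and use the chain rule. The bounds above show that each component has $h$-derivative $\mathcal O(\ell^2)$ and lies within $\mathcal O(\ell^2/N)$ of its value at $h=1$, $N=\infty$. Freezing the gradient of $\mathcal F$ at that value costs $\mathcal O(\ell^4/N)$.

**Part (b).** We use the one-dimensional convergence of the commutator expansion, an idea that goes back to Araki [16]. Assume $r_0\ge2$. For $\lambda$ in a bounded complex disc, let $V_1$ bound the local terms of $H_0(1)+\lambda W$.

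In the Dyson series, follow an interval that encloses the nested commutator, starting from length $L_0$. If the current length is $L$, each step uses either one of at most $L$ terms inside the interval, or one of at most $2r_0$ terms that enlarge it by at most $r_0$. The contributions with $j$ enlargements therefore have total norm at most

$$\|O\|\,\frac{(4r_0V_1t)^j}{j!}\,e^{2V_1t(L_0+jr_0)}.$$

On an interval of length $L$ we have $\|\mathbf 1\|_1=L$. By Lemma 1, the series for $A(t)$ converges uniformly on the disc, so $A(t)$ is entire in $\lambda$.

At $\lambda=0$ the state is stationary, and $A(t)=A(0)\ne0$. Each $A(nT)$ thus has at most countably many zeros. Finally, $\langle\sigma^z_0\rangle=G_0$ gives $A(0)=1/\pi\gamma$.

**Part (c).** Take $V=-H_0(1)+W(t)$, so that the Hamiltonian is $W(t)-\delta M/2$ with $M=\sum_j\sigma_j^z$. Let $L=\lfloor N^{1/4}\rfloor$. The protocol $W$ has three stages.

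1. For $j=1,\dots,L$, apply in unit time a CNOT from site $j-1$ to site $j$, followed by their swap.
2. Wait for a time $L_1=wL$ with $W=0$, where $w$ is a large constant.
3. Undo the first stage.

At $\delta=0$ the total evolution is the identity. For $O=\sigma_{-1}^x\sigma_0^x$ we get

$$\partial_h^2O=-\tfrac12\iint_{t''<t'}\big[M(t''),[M(t'),O]\big],$$

where $M(t')$ is the Heisenberg operator at $\delta=0$. Only the sites $-1,\dots,L$ contribute.

During the wait, their part of $M(t')$ equals $\sigma^z_{-1}+\sigma_0^zS$, with $S=1+\sum_{j=1}^L\sigma_j^z$. This operator anticommutes with $O$. Therefore

$$\partial_h^2O=-L_1^2(\sigma^z_{-1}+\sigma_0^zS)^2O+\mathcal O(wL^4),$$

where the error collects the pairs of times that are not both in the wait.

In the critical state $\langle\sigma^z\rangle=\langle O\rangle=2/\pi$, and connected $\sigma^z$ correlations decay as $r^{-2}$. So $S/L\to2/\pi$ in mean square, and

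$$P[\partial_h^2O](G^c)=-L^4\big[(2/\pi)^3w^2+\mathcal O(w)+o(1)\big].$$

For large $w$, the third term of (15) is $y$ times a coefficient bounded away from zero, while the error in (15) vanishes. Since $\Phi$ is even, no choice of $A$ and $B$ can absorb this term. ∎

### Floquet modes

At $k=\delta=0$ we have $U_k=1$, because $f$ has zero mean. Nearby, $\mu\mathbf e$ is analytic. First-order perturbation theory about the evolution $\exp(i\tau^z\int_0^tf)$ gives

$$\mu\mathbf e=(\gamma k\,\mathrm{Re}J,\ \gamma k\,\mathrm{Im}J,\ \delta)+\mathcal O(k^2+\delta^2). \tag{16}$$

Put $u=\delta/k$. The vectors $\mu\mathbf e/k$ and $\mathbf d/k$ are analytic in $(k,u)$ and non-zero at the origin. For a regular drive, it follows that $\mathbf e$, $\mathbf n$, $p$, $c$ and $\mu/k$ are analytic on $[0,\pi]\times[-u_0,u_0]$ for some $u_0>0$. At $k=0$ one has $\mu/k=\sqrt{v_0^2+u^2}$. Hence $\mu_0'=v_0$ and $\kappa_k=\mathcal O(k)$.

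Changing the sign of $k$ rotates $\mathbf e$ and $\mathbf n$ by $\pi$ about $\hat{\mathbf z}$. So $p$, $c$ and $\mu$ are even about $k=\pi$. At that point both vectors lie along $\hat{\mathbf z}$, which gives $c_k=\mathcal O((k-\pi)^2)$ and $\kappa_\pi=\pm1$.

We evaluate mode sums by Poisson summation. For smooth $F$ supported in $(0,2\pi)$,

$$\frac1N\sum_kF(k)e^{2i\mu_kt}=\sum_{m\in\mathbb Z}(-1)^m\int\frac{dk}{2\pi}F(k)\,e^{i(2\mu_kt-mNk)}. \tag{17}$$

Set $\Theta_0=t$, and $\Theta_m=|m|N$ for $m\ne0$. Suppose that $t\le CN$ and that the derivative of the $m$th phase exceeds a fixed multiple of $\Theta_m$ in modulus on the support of $F$. Integrating by parts $j$ times bounds the $m$th term by

$$C\,\Theta_m^{-j}\sum_{i\le j}\int|F^{(i)}|. \tag{18}$$

For $t\le(1-\eta)t_{rec}$ this applies to every $m\neq0$. It applies to $m=0$ away from the stationary points of $\mu_k$.

### Proof of Theorem 2

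**Part (a).** We have $\chi=\frac2N\sum_{k>0}\partial_hz_k$. Let $\xi$ be a smooth monotone step, equal to 0 below 1 and to 1 above 2. Using $\xi(Nk/Q)$ and $\xi(k/k_0)$, split the modes into low, middle and high ranges. Here $Q$ is large, and $k_0$ is fixed so that $\mu_k'\ge v_0/2$ on $[0,2k_0]$.

*Low modes.* There are finitely many, with $k=q/N$. By (4) and (16), $z_k-Z_q(y,\gamma t/N)\to0$ uniformly, together with its $y$-derivative. These modes therefore give the series (7) cut off at $Q$.

The summand of (7) is $\mathcal O(q^{-2})$ plus a multiple of $sy\cos(2|J|qs)/q$. For $2|J|s\le1-\eta$, Abel summation bounds the tail by $C/Q$, uniformly in $s$. This also proves the continuity of $\Psi$.

*Expansion for the other modes.* For $k\ge Q/N$ we have $|u|\le u_0$. The parameter $w=t\delta$ is bounded, and $|w|\le Ct/N$. Write

$$z_k=p(k,u)+\mathrm{Re}\big[\tilde c(k,u,w)\,e^{2i\mu_kt}\big],\qquad \tilde c=c\,e^{2iw(\mu-\mu_k)/\delta}.$$

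The function $\tilde c$ is analytic in its three arguments, and $\partial_h=k^{-1}\partial_u+t\,\partial_w$. Expanding in $u$ and using $tu=w/k$, we find

$$\partial_hz_k(y)-\partial_hz_k(0)=\mathcal O\Big(\frac{|\delta|}{k^2}\Big)+\mathrm{Re}\big[(F_1+F_2)e^{2i\mu_kt}\big], \tag{19}$$

$$F_1=\frac{w\,\zeta(k,w)}k,\qquad F_2=2it\,\kappa_kc_k\,(e^{2iw\kappa_k}-1).$$

Here $\zeta$ is smooth on $[0,\pi]$, uniformly in $w$. Both amplitudes extend smoothly and evenly across $\pi$. The first term of (19) sums to $\mathcal O(1/Q)$.

*Middle modes.* With the cutoffs included, the derivative sums in (18) are at most $C|w|(N/Q)^j$ for $F_1$, with $j=1,2$. Use $j=1$ for $m=0$ and $j=2$ otherwise. The total is $\mathcal O(1/Q)$.

Since $\kappa_k=\mathcal O(k)$, the derivative sum for $F_2$ with $j=2$ is at most $C|w|t$. This amplitude contributes $\mathcal O(|w|/t+|w|t/N^2)=\mathcal O(1/N)$.

*High modes.* The terms $m\ne0$ contribute $\mathcal O(1/N)$. For $m=0$ we use the stationary-phase expansion. The amplitude $F_1$ gives $\mathcal O(|w|t^{-1/2})$. So does $F_2$ near $\pi$, because $c_k$ has a double zero there. At the interior stationary points, $F_2$ gives $\mathcal R(y)-\mathcal R(0)+\mathcal O(|w|t^{-1/2})$.

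Now $|w|t^{-1/2}=\mathcal O(N^{-1/2})$. Letting first $N\to\infty$ and then $Q\to\infty$ proves (9).

**Part (b).** At $\delta=0$,

$$\partial_hz_k=\frac{p_1(k)}k+\mathrm{Re}\Big[\Big(\frac{c_1(k)}k+2it\kappa_kc_k\Big)e^{2i\mu_kt}\Big],$$

with $p_1$ and $c_1$ smooth. Equations (4) and (16) give $\gamma p_1(0)=\mathrm{Re}(1/J)$ and $\gamma c_1(0)=1-\mathrm{Re}(1/J)$. The first term sums to $p_1(0)\ln N/\pi+B_0+o(1)$.

Split the oscillating term using $\xi(kt/Q)$. Below the cutoff, replace $c_1(k)$ by $c_1(0)$ and $\mu_k$ by $v_0k$, and drop the term containing $\kappa_k$. For fixed $Q$ this costs $\mathcal O(1/t)$.

Above the cutoff, the estimates of part (a), with $N/Q$ replaced by $t/Q$, give $\mathcal R(0)+\mathcal O(1/Q)+o(1)$. By Abel summation, removing the cutoff from the linearised sum costs $\mathcal O(1/Q)$. Equation (10) now follows from

$$\frac2N\sum_{k=q/N}\frac{\cos2v_0kt}{k}=\frac1\pi\ln\cot\frac{\pi v_0t}N.$$

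**Part (c).** Up to a constant, every Majorana two-point function has the form $\frac2N\sum_{k>0}\mathbf g(k)\cdot\mathbf n_k(t)$. Here $\mathbf g$ is a trigonometric polynomial, with $g^z$ even and $g^x,g^y$ odd.

The representation (4) holds with $\mathbf g$ in place of $\hat{\mathbf z}$. It has the same analyticity, the same symmetry and the same double zero at $\pi$. The low-mode limit is multiplied by $g^z(0)$. Parts (a) and (b) therefore apply with this factor.

For a monotone drive, the estimates above make the $h$-derivatives of these correlators $\mathcal O(\ln N)$. The correlators thus vary by $\mathcal O(\ln N/N)$ across the window. By Wick's theorem, $\mathcal F$ is a smooth function of finitely many of them. The chain rule completes the proof. ∎

**High frequencies.** Let $\omega\to\infty$ at fixed $\Delta/\omega$, with $J\ne0$. Time averaging gives $\mu\mathbf e\to(\gamma\sin k\,\mathrm{Re}J,\gamma\sin k\,\mathrm{Im}J,h-\cos k)$, with all derivatives. The limiting band $[(1-\cos k)^2+v_0^2\sin^2k]^{1/2}$ has positive slope on $[0,\pi)$ and a non-degenerate maximum at $\pi$. The drive is therefore monotone for large $\omega$, as used after Theorem 2.

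### Proof of Theorem 3

At $\Delta=0$ and $h=1$ we have $U_k=\exp(iT\varepsilon_k\mathbf n\cdot\boldsymbol\tau)$, with $\varepsilon_k=2\sin(k/2)$.

**Part (a).** For $\omega>4$, $T\varepsilon_k<\pi$. As $\Delta\to0$, the band $\mu_k$ converges to $2\sin(k/2)$ with all derivatives on $[0,\pi]$. Its analytic continuation is odd in $k$, and $\mu_0'''\to-1/4$. Hence $\mu_k''<0$ on $(0,\pi]$ for small $\Delta$. The drive is monotone, with maximal velocity $v_0=J_0(2\Delta/\omega)$.

Now let $t=xt_{rec}+\mathcal O(1)$ with $1<x<2$. For $m\ne0$, the phases in (17) are stationary only at the point $k_x\in(0,\pi)$ where $\mu_k'=v_0/x$, and at its mirror image. Choose $k_0<k_x/4$. The previous estimates then bound all other contributions by $\mathcal O(1)$, and stationary phase gives

$$\chi(y)-\chi(0)=\sqrt t\;\mathrm{Re}\big[\alpha\,e^{i\vartheta_N}\big(e^{ixy\kappa_{k_x}/v_0}-1\big)\big]+\mathcal O(1).$$

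Here $\vartheta_N$ is real, and $\alpha$ is the expression in (8) evaluated at $k_x$. If $\kappa_{k_x}c_{k_x}\ne0$, the supremum over $|y|\le Y$ is of order $\sqrt N$ for every value of $\vartheta_N$.

Both $\kappa_k$ and $c_k$ are analytic on $[0,\pi]$. Neither vanishes identically, since $\kappa_\pi=1$ and $c_0=-i\,\mathrm{Im}J/|J|\ne0$. Only finitely many $x$ are therefore excluded.

**Part (b).** For $2<\omega<4$, the undriven propagator equals $\pm1$ at a single point $k_*\in(0,\pi]$, where $\varepsilon_k=\omega/2$. For $h$ near 1 this point satisfies

$$\cos k_*=\frac{h^2+1-\omega^2/4}{2h}.$$

Outside a fixed small neighbourhood of $k_*$, the band converges smoothly to $\varepsilon_k$ or to $\omega-\varepsilon_k$. Its only stationary point there is $\pi$, which is non-degenerate.

Inside the neighbourhood, write $U_k=-\exp(iT\mathbf b\cdot\boldsymbol\tau)$, with $\mathbf b$ analytic in $(k,h,\Delta)$. Then $\mu=\omega/2-|\mathbf b|$. At resonance, the component of $\hat{\mathbf z}$ orthogonal to $\mathbf n$ has length $\sin k/\varepsilon_k$ and rotates at frequency $\omega$. Averaging it against $\Delta\sin\omega t$ gives

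$$\mathbf b=\Big(\varepsilon_k-\frac\omega2\Big)\mathbf n\pm\frac{\Delta\sin k_*}{\omega}\,\hat{\mathbf y}+\mathcal O\big(\Delta^2+|\Delta|\,|k-k_*|\big).$$

For small $\Delta$, the function $|\mathbf b|^2$ has positive second derivative in $k$. It has a unique minimum, at $k_1=k_*+\mathcal O(\Delta^2)$. The minimum of $|\mathbf b|$ is $|\Delta|[\sin k_*/\omega+\mathcal O(\Delta)]>0$, with a remainder analytic in $h$. The drive is thus regular, and $k_1$ is its only interior stationary point.

Differentiating this minimum with respect to $h$ gives

$$\kappa_{k_1}=|\Delta|\Big[\frac\omega8\cot k_*+\mathcal O(\Delta)\Big],\qquad \cos k_*=1-\frac{\omega^2}8.$$

This is non-zero for $\omega\neq2\sqrt2$ and small $\Delta$. At $k_1$ we also have $\mathbf e\to\pm\hat{\mathbf y}$, so $|c_{k_1}|\to1$. Hence $\alpha_1\ne0$. For $t=o(N)$,

$$\mathcal R(y)-\mathcal R(0)=\frac{2y\,t^{3/2}}N\,\kappa_{k_1}\mathrm{Re}\big[i\alpha_1e^{2i\mu_{k_1}t}\big]+\mathcal O\Big(\frac{t^{5/2}}{N^2}\Big).$$

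The phase advances by $2\pi-2T|\mathbf b|$ per period, which is not a multiple of $\pi$. The real part is therefore bounded away from zero at one or both of any two consecutive periods. The claim follows from (9) and the continuity of $\Psi$. ∎

### Proof of Theorem 4

For transverse drives, and at $t=0$, the state is a product of pseudospins. Thus $\chi_F=\frac14\sum_{k>0}|\partial_h\mathbf n_k(t)|^2$. At $t=0$,

$$|\partial_h\mathbf n|^2=\frac{\gamma^2\sin^2k}{\varepsilon_k^4}=\frac{\gamma^2k^2}{E_k^4}+\mathcal O\Big(1+\frac{|\delta|}{k^2}\Big).$$

Summing gives $\chi_F(t{=}0)=(N/\gamma)^2\Lambda(y)+\mathcal O(N)$.

**Part (a).** The quantity $\sqrt{\chi_F}$ is the norm of the part of $\partial_h\psi_h(t)$ orthogonal to $\psi_h(t)$. As in the generator bounds of quantum metrology [17], Duhamel's formula and the triangle inequality give

$$\big|\sqrt{\chi_F(t)}-\sqrt{\chi_F(0)}\big|\le\frac12\int_0^t\sqrt{\mathrm{Var}\,M(t')}\,dt'. \tag{20}$$

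Localise each $\sigma_j^z(t')$ on an interval of length $\ell$, as in the proof of Theorem 1. The localised operators are even, because the drive conserves parity.

Consider two such intervals at distance $r$ on the ring. The phase factor in (12) has uniformly bounded variation in $k$. Summation by parts then bounds the entries of $G$ that link the intervals by $C/r$. These entries form a matrix $X$ with $\|X\|_1\le C\ell^{3/2}/r$.

When $X$ is removed, the expectation value of the product of the two operators factorises. The term linear in $X$ vanishes, since every Wick pairing has an even number of links between the intervals. By Lemma 1, the connected correlation is at most $C\min(1,\ell^3/r^2)$.

Summing over pairs gives $\mathrm{Var}\,M(t')\le CN\ell^{3/2}$. The right side of (20) is then at most $Ct\,\ell^{3/4}\sqrt N$, which is $o(N)$ for $t=o(N^{2/7})$.

**Part (b).** The vector $\mathbf n_k(t)$ is $\mathbf n$ rotated by the angle $-2\mu t$ about $\mathbf e$. Its $h$-derivative is the rotated $\partial_h\mathbf n$, which has size $\mathcal O(1/k)$, plus a term $\mathbf X$ that comes from differentiating the rotation.

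Duhamel's formula gives $|\mathbf X|\le2t$. By (16), $|\partial_h\mathbf e|\le C/k$ throughout the window, so

$$\mathbf X=-2t\,(\partial_h\mu)\,\mathbf e\times\mathbf n_k(t)+\mathcal O(1/k).$$

Since $|\partial_h\mu|\le1$, it follows that

$$|\partial_h\mathbf n_k(t)|^2=|\partial_h\mathbf n|^2+4t^2(\partial_h\mu)^2|\mathbf e\times\mathbf n|^2+\mathcal O(t/k).$$

The last term sums to $\mathcal O(Nt\ln N)$. Setting $\delta=0$ in the middle term costs $\mathcal O(t^2|\delta|/k)$ per mode, and $\mathcal O(t^2\ln N)$ in total. Replacing the remaining sum by an integral costs $\mathcal O(t^2)$. This proves (11).

Finally, $\kappa_k^2$ and $|\mathbf e\times\mathbf n|^2$ are analytic on $[0,\pi]$. The first equals 1 at $k=\pi$, and the second equals $(\mathrm{Im}J/|J|)^2$ at $k=0$. Hence $K>0$ whenever $\mathrm{Im}J\ne0$. ∎
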